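\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\sH{{\mathsf H}}
\def\bR{{\mathbb R}}
\def\cF{\mathscr{F}}
\def\cI{\mathcal{I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\noindent{\large\bf A short proof of the Drago--Mazzucchi--Moretti formula for the sum of two non-commuting observables}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small {\bf Abstract}.
Drago, Mazzucchi and Moretti expressed $f(\overline{aA+bB})$ as a strong limit of integrals against alternating products of the spectral measures of $A$ and $B$. Here $A$ and $B$ are selfadjoint and possibly unbounded, $aA+bB$ is essentially selfadjoint, and $f$ is the Fourier transform of a complex measure. Their proof quotes the Trotter product formula for essentially selfadjoint sums, which is the special case $f(x)=e^{itx}$ and contains the main difficulty. We prove the whole theorem, this case included, directly from the spectral theorem. A geometric sum bounds the asymptotic error on a state by the spread of $\overline{aA+bB}$ in that state. Cutting the state into $k$ narrow spectral slices gains a factor $k^{-1/2}$, so the error is zero. No resolvents, semigroup approximation theorems or compactness arguments are needed.}

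\tableofcontents

\section{Introduction}\label{sec:intro}

A quantum observable can be described by a selfadjoint operator $A$ in a Hilbert space $\sH$ or, equivalently, by its {\em projector-valued measure} (PVM) $P^{(A)}$. The PVM is the description tied to experiments, since $P^{(A)}_E$ tests whether the outcome lies in the Borel set $E$. Linear combinations, on the other hand, are defined through the operators. When $P^{(A)}$ and $P^{(B)}$ do not commute there is no joint PVM, and it is not obvious how to pass from these two measures to the functions of $aA+bB$.

Drago, Mazzucchi and Moretti \cite[Theorem 2.5]{DMM} answered this question with the formula
\begin{equation}\label{main}
f\big(\overline{aA+bB}\big)=\mbox{s-}\!\!\lim_{N\to\infty}\int_{\bR^{2N}} f\Big(\frac1N\sum_{\ell=1}^N(a\lambda_\ell+b\mu_\ell)\Big)\,
dP^{(A)}_{\lambda_1}dP^{(B)}_{\mu_1}\cdots dP^{(A)}_{\lambda_N}dP^{(B)}_{\mu_N}\,.
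\end{equation}
It holds whenever $aA+bB$ is essentially selfadjoint on $D:=D(aA)\cap D(bB)$ and $f$ is the Fourier transform of a complex measure. The integral is defined by a regularization recalled in section \ref{sec:reg}.

This note gives a short and self-contained proof of their theorem under the same hypotheses. The idea is as follows. Put $C:=\overline{aA+bB}$, take $f(x)=e^{itx}$, and let $p(\psi)$ be the upper limit of the norm of the error in \eqref{main} on the vector $\psi$. A geometric sum gives
\begin{equation}\label{idea}
p(\psi)\le 2|t|\,\|(C-\tau)\psi\|\qquad\mbox{for every }\tau\in\bR\,.
\end{equation}
Now cut a unit vector of bounded spectral support into $k$ orthogonal slices of spectral width $O(1/k)$, and use a different $\tau$ for each slice. The norms of the slices add up to at most $\sqrt k$. Hence $p(\psi)=O(1/\sqrt k)$ for every $k$, and $p(\psi)=0$.

\paragraph{Comparison with existing literature.}
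The proof in \cite{DMM}, which is the only proof of \eqref{main} we know of, has two parts. The regularized integrals are constructed by representing $A$ and $B$ as multiplication operators. Their convergence is then deduced from Trotter's formula \cite{Trotter}, quoted from \cite[Theorem VIII.31]{RS}. For $f(x)=e^{itx}$, identity \eqref{main} {\em is} Trotter's formula. A complete proof of \eqref{main} should therefore be compared with \cite{DMM} together with a proof of that formula for essentially selfadjoint sums.

The familiar short proof of Trotter's formula, due to Nelson \cite{Nelson} (see also \cite[Theorem VIII.30]{RS}), does not cover this case. It assumes that the sum is selfadjoint on $D$, so that the orbit $e^{isC}\psi$ stays in $D$, and it controls the error along the orbit by the uniform boundedness principle and compactness. The standard proof of the general case is Chernoff's \cite{Chernoff}; see \cite[Sections III.4 and III.5]{EN}, or \cite{Zagrebnov} for a recent account. It introduces auxiliary semigroups with bounded generators, proves that their resolvents converge, deduces convergence of the semigroups by the Trotter--Kato theorem, and returns to the products by the $\sqrt n$-lemma. Here all four steps are replaced by \eqref{idea} and one application of the Cauchy--Schwarz inequality. Nelson's uniform estimate along an orbit is not needed either.

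The closest earlier argument is that of Burgarth, Facchi, Hahn, Johnsson and Yuasa \cite[Theorem 1 and Corollary 3]{BFHJY}, which builds on \cite{BGHL}. They observe that on an {\em eigenvector} of the sum the Trotter error is at most $N$ times the error of one step, and they treat superpositions of eigenvectors by the triangle and Cauchy--Schwarz inequalities. Their aim is a rate of convergence, and their argument requires eigenvectors lying in $D$, of which there may be none. Gaining $k^{-1/2}$ from $k$ spectral slices is also a classical device, used in the proof of the Weyl--von Neumann theorem \cite[Section X.2]{Kato}. Our contribution is to notice that, once the limit in $N$ has been taken, the eigenvector estimate becomes the inequality \eqref{idea} on all of $D(C)$, and that this inequality alone forces $p=0$. We have not found this argument in the literature.

A second and more routine simplification concerns the regularized measures. We expand the regularizing projectors in a basis, as in \cite{DMM}, and read the result directly as a finite sum of product measures. This removes the need for the representation theorem of \cite[Appendix B]{DMM}.

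\paragraph{Structure of the work.}
Section \ref{sec:finite} explains the mechanism for matrices. Section \ref{sec:reg} defines the integral in \eqref{main} by means of one lemma, which is proved in appendix \ref{app}. Section \ref{sec:main} states and proves the theorem, and section \ref{sec:summary} is a summary.

\paragraph{General conventions and notation.}
The Hilbert space $\sH$ is complex and separable, and $\langle\cdot|\cdot\rangle$ is linear in the second entry. Throughout, $A$ and $B$ are selfadjoint operators in $\sH$ and $a,b\in\bR$. As in \cite{DMM}, $D(aA):=D(A)$ if $a\ne0$ and $D(0A):=\sH$. A complex measure $\nu$ always has finite total variation measure $|\nu|$. For $N=1,2,\ldots$ we abbreviate
\[
V_N(t):=e^{i\frac tN aA}e^{i\frac tN bB}\,,\qquad
s_N(\lambda_1,\mu_1,\ldots,\lambda_N,\mu_N):=\frac1N\sum_{\ell=1}^N(a\lambda_\ell+b\mu_\ell)\,.
\]

For a selfadjoint operator $T$ put $m^{(T)}_{\phi,\psi}(E):=\langle\phi|P^{(T)}_E\psi\rangle$. The functional calculus given by the spectral theorem \cite[Section VIII.3]{RS} satisfies
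\[
\langle\phi|g(T)\psi\rangle=\int_\bR g\,dm^{(T)}_{\phi,\psi}\,,\qquad
\|g(T)\psi\|^2=\int_\bR|g|^2\,dm^{(T)}_{\psi,\psi}
\]
for Borel $g$, $\phi\in\sH$ and $\psi\in D(g(T))$. The second identity, dominated convergence and $|e^{ix}-e^{iy}|\le|x-y|$ show that the unitary group $e^{itT}$ is strongly continuous and that, for $\psi\in D(T)$ and $t,\tau\in\bR$,
\begin{equation}\label{spec}
\lim_{N\to\infty}N\big(e^{i\frac tN T}-I\big)\psi=itT\psi\,,\qquad
\|(e^{itT}-e^{it\tau})\psi\|\le|t|\,\|(T-\tau)\psi\|\,.
\end{equation}

\section{From eigenvectors to an arbitrary spectrum}

\subsection{The finite-dimensional case}\label{sec:finite}

In any Hilbert space, if $V$ is an operator with $\|V\|\le1$ and $z$ is a complex number with $|z|=1$, then
\begin{equation}\label{geom}
\|(V^N-z^N)\psi\|=\Big\|\sum_{j=0}^{N-1}z^{N-1-j}V^j(V-z)\psi\Big\|\le N\|(V-z)\psi\|\,.
\end{equation}
Suppose that $A$ and $B$ are matrices and $(aA+bB)\psi=\tau\psi$. With $V=V_N(t)$ and $z=e^{it\tau/N}$, the right-hand side of \eqref{geom} is $O(1/N)$, because the first-order terms cancel. Since the eigenvectors span $\sH$, we get $V_N(t)^N\to e^{it(aA+bB)}$. Expanding each factor of $V_N(t)^N$ in its eigenprojectors turns this into \eqref{main} for $f(x)=e^{itx}$.

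This is the eigenvector argument of \cite{BFHJY}. The general proof uses only \eqref{geom} from it, with spectral slices in place of eigenvectors.

\subsection{Regularized products of PVMs}\label{sec:reg}

The two definitions in this section are those of \cite{DMM}.

\begin{definition}
The space $\cF(\bR)$ consists of the functions $f(x)=\int_\bR e^{itx}d\nu_f(t)$, where $\nu_f$ is a complex Borel measure on $\bR$. \hfill$\blacksquare$
\end{definition}

A bounded continuous map $u:\bR\to\sH$ has a Bochner integral against $\nu_f$, of norm at most $\int\|u\|\,d|\nu_f|$. For selfadjoint $T$, Fubini's theorem applied to $\nu_f\otimes m^{(T)}_{\phi,\psi}$ gives
\begin{equation}\label{fT}
f(T)\psi=\int_\bR e^{itT}\psi\,d\nu_f(t)\,,\qquad\psi\in\sH\,.
\end{equation}

A product of non-commuting PVMs need not define a measure \cite[Section 4.1]{DMM}. For this reason a finite-rank projector is inserted in each of the $2N-1$ gaps between the factors.

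\begin{lemma}\label{lem}
Let $Q=\{Q_n\}$ be a sequence of finite-rank orthogonal projectors converging strongly to $I$. Let $\phi,\psi\in\sH$ and $N\ge1$.
\begin{itemize}
\item[{\bf (a)}] For each $n$, exactly one complex Borel measure $\nu^{(N,n)}_{\phi,\psi,Q}$ on $\bR^{2N}$ satisfies
\[
\nu^{(N,n)}_{\phi,\psi,Q}(E_1\times F_1\times\cdots\times E_N\times F_N)
=\langle\phi|P^{(A)}_{E_1}Q_nP^{(B)}_{F_1}Q_n\cdots Q_nP^{(A)}_{E_N}Q_nP^{(B)}_{F_N}\psi\rangle
\]
for all Borel sets $E_\ell,F_\ell\subset\bR$.
\item[{\bf (b)}] If $f\in\cF(\bR)$, then
\begin{equation}\label{reg}
\lim_{n\to\infty}\int_{\bR^{2N}}f(s_N)\,d\nu^{(N,n)}_{\phi,\psi,Q}=\int_\bR\langle\phi|V_N(t)^N\psi\rangle\,d\nu_f(t)\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The proof is given in appendix \ref{app}.
\end{proof}

\begin{definition}
For $f\in\cF(\bR)$, the integral
\[
\cI_N(f)=\int_{\bR^{2N}}f(s_N)\,dP^{(A)}_{\lambda_1}dP^{(B)}_{\mu_1}\cdots dP^{(A)}_{\lambda_N}dP^{(B)}_{\mu_N}
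\]
is the bounded operator for which $\langle\phi|\cI_N(f)\psi\rangle$ equals the left-hand side of \eqref{reg} for all $\phi,\psi\in\sH$. \hfill$\blacksquare$
\end{definition}

By \eqref{reg} this operator exists and does not depend on $Q$. It is given by
\begin{equation}\label{IN}
\cI_N(f)\psi=\int_\bR V_N(t)^N\psi\,d\nu_f(t)\,,
\end{equation}
and its norm is at most $|\nu_f|(\bR)$.

\subsection{Main result}\label{sec:main}

\begin{theorem}[Drago, Mazzucchi and Moretti]\label{thm}
Suppose that $aA+bB$ is essentially selfadjoint on $D:=D(aA)\cap D(bB)$. Let $C$ be its closure and let $f\in\cF(\bR)$.
\begin{itemize}
\item[{\bf (a)}] $\cI_N(f)\to f(C)$ strongly as $N\to\infty$, that is, \eqref{main} holds. It also holds with $dP^{(A)}_{\lambda_\ell}$ and $dP^{(B)}_{\mu_\ell}$ interchanged for every $\ell$.
\item[{\bf (b)}] When $P^{(aA)}$ commutes with $P^{(bB)}$, for instance when $ab=0$, one has $\cI_N(f)=f(C)$ for every $N$.
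\item[{\bf (c)}] When $P^{(A)}$ commutes with $P^{(B)}$, their joint PVM $P^{(A,B)}$ satisfies
\[
\lim_{n\to\infty}\nu^{(1,n)}_{\phi,\psi,Q}(E\times F)=\langle\phi|P^{(A,B)}_{E\times F}\psi\rangle
\]
for all $\phi,\psi\in\sH$ and all Borel sets $E,F\subset\bR$, and $\cI_1(f)=\int_{\bR^2}f(a\lambda+b\mu)\,dP^{(A,B)}(\lambda,\mu)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix $t\in\bR$, write $V_N:=V_N(t)$, and define
\[
p(\psi):=\limsup_{N\to\infty}\|(V_N^N-e^{itC})\psi\|\,,\qquad\psi\in\sH\,.
\]
This is a seminorm with $p(\psi)\le2\|\psi\|$, so it is continuous on $\sH$. The first two steps show that $p=0$.

\smallskip
{\em Step 1: the error is bounded by the spread.} Let $\psi\in D$ and $\tau\in\bR$. The unitaries $e^{i\frac tNaA}$ tend strongly to $I$, so the limit in \eqref{spec} gives
\[
N(V_N-I)\psi=N\big(e^{i\frac tNaA}-I\big)\psi+e^{i\frac tNaA}\,N\big(e^{i\frac tNbB}-I\big)\psi\longrightarrow itC\psi\,.
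\]
Since also $N(e^{it\tau/N}-1)\to it\tau$, inequality \eqref{geom} yields
\[
\|(V_N^N-e^{it\tau})\psi\|\le N\|(V_N-e^{it\tau/N})\psi\|\longrightarrow|t|\,\|(C-\tau)\psi\|\,.
\]
Adding the inequality in \eqref{spec} for $T=C$, we obtain
\begin{equation}\label{key}
p(\psi)\le2|t|\,\|(C-\tau)\psi\|\,.
\end{equation}
Both sides are continuous in the graph norm of $C$, and $D$ is dense in $D(C)$ in that norm by the definition of closure. Hence \eqref{key} holds for all $\psi\in D(C)$ and $\tau\in\bR$.

\smallskip
{\em Step 2: slicing the spectrum.} Let $\psi\in\sH$ and $R>0$. Partition $[-R,R)$ into $k$ intervals $\Delta_1,\ldots,\Delta_k$ of length $2R/k$, with midpoints $\tau_1,\ldots,\tau_k$. As $C$ is selfadjoint, we may put $\psi_j:=P^{(C)}_{\Delta_j}\psi$. These vectors lie in $D(C)$ and satisfy
\[
\|(C-\tau_j)\psi_j\|\le\frac Rk\|\psi_j\|\,,\qquad\sum_{j=1}^k\|\psi_j\|^2\le\|\psi\|^2\,.
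\]
By \eqref{key} and the Cauchy--Schwarz inequality,
\[
p\big(P^{(C)}_{[-R,R)}\psi\big)\le\sum_{j=1}^kp(\psi_j)\le\frac{2|t|R}{k}\sum_{j=1}^k\|\psi_j\|\le\frac{2|t|R}{\sqrt k}\,\|\psi\|\,.
\]
The left-hand side does not depend on $k$, so it vanishes. Letting $R\to\infty$ gives $p(\psi)=0$ by continuity of $p$.

\smallskip
{\em Step 3: integration in $t$.} By \eqref{fT} and \eqref{IN},
\[
\|\cI_N(f)\psi-f(C)\psi\|\le\int_\bR\|(V_N(t)^N-e^{itC})\psi\|\,d|\nu_f|(t)\,.
\]
The integrand is at most $2\|\psi\|$, and it tends to $0$ for every $t$ by Step 2. Dominated convergence proves \eqref{main}. Exchanging $(a,A)$ with $(b,B)$ leaves $C$ unchanged and gives the other ordering.

\medskip
(b) The two factors of $V_N(t)$ commute, so $V_N(t)^N=V_1(t)$. By \eqref{IN} the sequence $\cI_N(f)$ is constant, and by (a) its value is $f(C)$.

\medskip
(c) The first claim follows from $Q_n\to I$ and $P^{(A,B)}_{E\times F}=P^{(A)}_EP^{(B)}_F$. For the second, put $m(G):=\langle\phi|P^{(A,B)}_G\psi\rangle$ for Borel $G\subset\bR^2$. Then $\langle\phi|V_1(t)\psi\rangle=\int e^{it(a\lambda+b\mu)}dm$. Hence \eqref{IN} and Fubini's theorem give $\langle\phi|\cI_1(f)\psi\rangle=\int f(a\lambda+b\mu)\,dm$.
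\end{proof}

\begin{remark}
{\bf (1)} The slices $\psi_j$ need not belong to $D$. This causes no trouble because the limit in $N$ is taken before passing to the closure. Inequality \eqref{key} no longer contains $N$, so extending it from $D$ to $D(C)$ requires no uniform bound on $N(V_N-I)$.

\noindent{\bf (2)} Steps 1 and 2 use only that the $V_N$ are contractions with $N(V_N-I)\psi\to itC\psi$ on a core of the selfadjoint operator $C$. They therefore also prove Chernoff's product formula, at each fixed $t$, whenever the limit is a unitary group. They rely on the spectral theorem for $C$ and do not give the Banach space version of that formula. \hfill$\blacksquare$
\end{remark}

\section{Summary}\label{sec:summary}

We have proved all three parts of the main theorem of \cite{DMM}, together with the existence of the integrals in its statement, from the spectral theorem and basic integration theory. Trotter's formula for essentially selfadjoint sums is obtained along the way, from the geometric sum \eqref{geom} and the orthogonality of spectral slices.

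\appendix

\section{Proof of Lemma \ref{lem}}\label{app}

(a) Let $\mathcal E$ be an orthonormal basis of the finite-dimensional space $Q_n\sH$, and set
\[
\nu^{(N,n)}_{\phi,\psi,Q}:=\sum_{h_1,\ldots,h_{2N-1}\in\mathcal E}
m^{(A)}_{\phi,h_1}\otimes m^{(B)}_{h_1,h_2}\otimes m^{(A)}_{h_2,h_3}\otimes\cdots\otimes m^{(B)}_{h_{2N-1},\psi}\,.
\]
This is a finite sum of products of complex measures, hence a complex measure. Since $Q_n=\sum_{h\in\mathcal E}|h\rangle\langle h|$, for bounded Borel functions $g_1,\ldots,g_{2N}$ we have
\begin{equation}\label{prod}
\int_{\bR^{2N}}g_1(\lambda_1)g_2(\mu_1)\cdots g_{2N}(\mu_N)\,d\nu^{(N,n)}_{\phi,\psi,Q}
=\langle\phi|g_1(A)Q_ng_2(B)Q_n\cdots Q_ng_{2N}(B)\psi\rangle\,.
\end{equation}
Indicator functions give the required values on rectangles. These values determine the measure, because the rectangles form a $\pi$-system that contains $\bR^{2N}$ and generates the Borel sets.

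(b) Write $f(s_N)=\int e^{its_N}d\nu_f(t)$. The function $e^{its_N}$ is a product of functions of one variable, so Fubini's theorem and \eqref{prod} give
\[
\int_{\bR^{2N}}f(s_N)\,d\nu^{(N,n)}_{\phi,\psi,Q}
=\int_\bR\big\langle\phi\big|e^{i\frac tNaA}Q_ne^{i\frac tNbB}Q_n\cdots Q_ne^{i\frac tNbB}\psi\big\rangle\,d\nu_f(t)\,.
\]
The integrand on the right is bounded by $\|\phi\|\|\psi\|$. As $n\to\infty$ it tends to $\langle\phi|V_N(t)^N\psi\rangle$, because multiplication of contractions is strongly continuous. Dominated convergence gives \eqref{reg}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BFHJY} D.~Burgarth, P.~Facchi, A.~Hahn, M.~Johnsson and K.~Yuasa, {\em Strong error bounds for Trotter and Strang-splittings and their implications for quantum chemistry}, Phys. Rev. Research {\bf 6} (2024), 043155; arXiv:2312.08044.

\bibitem{BGHL} D.~Burgarth, N.~Galke, A.~Hahn and L.~van Luijk, {\em State-dependent Trotter limits and their approximations}, Phys. Rev. A {\bf 107} (2023), L040201; arXiv:2209.14787.

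\bibitem{Chernoff} P.~R.~Chernoff, {\em Note on product formulas for operator semigroups}, J. Funct. Anal. {\bf 2} (1968), 238--242.

\bibitem{DMM} N.~Drago, S.~Mazzucchi and V.~Moretti, {\em An operational construction of the sum of two non-commuting observables in quantum theory and related constructions}, Lett. Math. Phys. {\bf 110} (2020); arXiv:1909.10974. Numbering refers to the version of August 2020.

\bibitem{EN} K.-J.~Engel and R.~Nagel, {\em One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Nelson} E.~Nelson, {\em Feynman integrals and the Schr\"odinger equation}, J. Math. Phys. {\bf 5} (1964), 332--343.

\bibitem{RS} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics I: Functional Analysis}, revised ed., Academic Press, 1980.

\bibitem{Trotter} H.~F.~Trotter, {\em On the product of semi-groups of operators}, Proc. Amer. Math. Soc. {\bf 10} (1959), 545--551.

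\bibitem{Zagrebnov} V.~A.~Zagrebnov, {\em Notes on the Chernoff estimate}, arXiv:2205.04794 (2022).

\end{thebibliography}

\end{document}
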